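\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Real Points on Lissajous Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The number of complex points in a linear section of a Lissajous variety is governed by the volume of a polytope. We show that the number of real solutions, averaged over the phases, is governed by the largest minor of the defining matrix instead. In dimension $d$ it is at most $(2\sqrt2)^d$ times that minor, for every linear section, and the constant $2\sqrt2$ is optimal. The proof rests on a sharp volume bound for real algebraic subvarieties of a flat torus, which is independent of the dimension of the torus. As an application, every Kuramoto network with $m$ oscillators and uniformly random phase shifts has on average at most $2^{3(m-1)/2}$ nondegenerate equilibria, whatever its couplings and frequencies. This is exponentially smaller than the Baillieul--Byrnes bound $\binom{2m-2}{m-1}$.
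\end{abstract}

\section{Introduction}

Let $A\in\Z^{d\times n}$ have rank $d\geq 1$ and columns $a_1,\dots,a_n$. A vector of phases $b\in\R^n$ determines a map
\[
\phi_{A,b}(\theta)\,=\,\big(\cos(a_1\cdot\theta-b_1\tfrac{\pi}{2}),\,\dots,\,\cos(a_n\cdot\theta-b_n\tfrac{\pi}{2})\big).
\]
Mascarin and Telen \cite{MT} call $\mathcal L_{A,b}=\phi_{A,b}(\C^d)$ a \emph{Lissajous variety}. To intersect it with the zero set of $F=(f_1,\dots,f_d)$, where $f_i\in\R[x_1,\dots,x_n]$, one solves
\begin{equation}\label{eq:system}
F(\phi_{A,b}(\theta))\,=\,0 .
\end{equation}
For generic affine-linear $F$, there are $d!\vol(P_A)$ complex solutions modulo $2\pi$, where $P_A$ is the convex hull of $\pm a_1,\dots,\pm a_n$ \cite[Section 2]{MT}. The equilibrium equations of a Kuramoto network are of the form \eqref{eq:system}. There, only the real solutions have a physical meaning, and experiments show that they are usually a small minority \cite{LZBL}.

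Our goal is to bound the number of real solutions. Let $\T=\R/2\pi\Z$. We write $N_F(A,b)$ for the number of solutions $\theta\in\T^d$ of \eqref{eq:system} which are \emph{nondegenerate}, meaning that the Jacobian matrix is invertible. We write $\E\,N_F(A,b)$ for its mean when $b$ is uniformly distributed over the full period $[0,4)^n$. Only the phases are random: the equations $F$ are fixed and arbitrary.

\begin{example}\label{ex:triangle}
Let $A=\left(\begin{smallmatrix}1&0&-1\\-1&1&0\end{smallmatrix}\right)$ and $F(x)=Ax$. In terms of $u=A^t\theta-b\frac\pi2$, we must solve
\[
\cos u_1=\cos u_2=\cos u_3,\qquad u_1+u_2+u_3=-\tfrac{\pi}{2}(b_1+b_2+b_3)\quad\text{in }\T.
\]
Hence $u=(u_1,\pm u_1,\pm u_1)$. The signs $(+,+)$ give three solutions, and each other choice gives one. If $b_1+b_2+b_3\notin2\Z$, then $\sin u_1\neq0$, so the six solutions are distinct. They are nondegenerate, because the Jacobian determinant is $3\sin^2u_1$ or $-\sin^2u_1$. Thus $\E\,N_F(A,b)=6$. This is the normalized volume of the hexagon $P_A$, so all solutions are real.
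\end{example}

In high dimensions the mean can be far smaller than the volume. Let $\Delta(A)$ be the largest absolute value of a $d\times d$ minor of $A$. We set $\kappa(d,d)=1$ and, for $n>d$,
\begin{equation}\label{eq:kappa}
\kappa(n,d)\,=\,\min\Big\{\,2^{d/2},\ \Big(\frac{n}{n-d}\Big)^{(n-d)/2}\,\Big\}.
\end{equation}
Here is our main result.

\begin{theorem}\label{thm:main}
Let $A\in\Z^{d\times n}$ have rank $d$, and let $k_1,\dots,k_d$ be positive integers.
\begin{enumerate}
\item[(i)] For all real polynomials $F=(f_1,\dots,f_d)$ with $\deg f_i\le k_i$, we have
\[
\E\,N_F(A,b)\ \le\ 2^d\,\kappa(n,d)\,k_1\cdots k_d\,\Delta(A)\ \le\ (2\sqrt2)^d\,k_1\cdots k_d\,\Delta(A).
\]
\item[(ii)] For some such $F$, we have $N_F(A,b)=2^d\,k_1\cdots k_d\,\Delta(A)$ for all $b$.
\item[(iii)] The constant $2\sqrt2$ is optimal. For each $d$ there are $A\in\Z^{d\times2d}$ and linear equations $F$ such that $\E\,N_F(A,b)\ge(2\sqrt2)^d\,e^{-O(\sqrt{d\log d})}\,\Delta(A)>0$ as $d\to\infty$.
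\end{enumerate}
\end{theorem}

The last bound in (i) does not involve the number of frequencies $n$. For instance, let the columns of $A$ be all nonzero vectors in $\{0,\pm1\}^d$. Generic linear equations then have $2^dd!$ complex solutions. By Hadamard's inequality and Theorem \ref{thm:main}, no choice of linear equations has more than $(8d)^{d/2}$ nondegenerate real solutions on average.

The main step of the proof is taken in Section \ref{sec:volume}. We show that a submanifold of $\T^n$ defined by $d$ trigonometric polynomials has normalized volume at most $(2\sqrt2)^d$ times the product of their degrees (Theorem \ref{thm:volume}). This bound is attained whenever $n\ge2d$. It is a nonlinear analog of Ball's theorem on sections of the cube. In Section \ref{sec:count}, we combine it with the symmetry $\cos(-u)=\cos(u)$ to prove parts (i) and (ii). Part (iii) is proved in Section \ref{sec:extremal}.

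Section \ref{sec:kuramoto} concerns Kuramoto networks with $m=d+1$ oscillators. Baillieul and Byrnes \cite{BB} bounded the number of isolated equilibria by $\binom{2d}{d}$, which grows like $4^d$. We allow a phase shift on each edge. For every graph, all couplings and all natural frequencies, we show that the mean over the shifts is at most $2^{3d/2}$, and at most $2^d$ for the stable equilibria (Theorem \ref{thm:kuramoto}). Thus the Baillieul--Byrnes bound can be attained only on an exponentially small set of shifts. We do not decide whether that set is empty. In particular, we do not settle the question from \cite{BB} of whether the bound is attained by networks without phase shifts, see also \cite{CHHM,LZBL}.

The first entry of the minimum in \eqref{eq:kappa} comes from the symmetric Mahler inequality, whose proof is in the recent preprint \cite{Mahler}. The second entry does not rely on that preprint, and it is smaller than $e^{d/2}$. Hence all our upper bounds hold independently of \cite{Mahler} if $2\sqrt2$ is replaced by $2\sqrt e<3.3$, and $2^d$ by $(2e)^{d/2}$ for stable equilibria. This is still exponentially below $4^d$.

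\paragraph{Related work.}
Complex equilibria of Kuramoto networks are counted in \cite{BB,CDM,CKL,MT}. The distribution of the number of real equilibria for random couplings was studied in \cite{LZBL}, mainly by experiment. Erg\"ur, Lindberg and Miller \cite{ELM} computed the mean for a Gaussian model of intersecting ellipsoids, as a baseline for the power flow equations. Kazarnovskii \cite{Kaz} expressed the mean number of real zeros of Gaussian trigonometric systems as the volume of an ellipsoid; see \cite{BET,EK} for other Gaussian systems. In these Gaussian models the equations are independent. In \eqref{eq:system} they share the same phases, and their coefficients may be chosen adversarially. We know of no earlier bound of the form $C^d$ with $C<4$ for the mean which holds for all graphs and couplings.

Real and complex volumes are commonly compared through Crofton's formula, see for instance \cite{Moncet}. Our limiting argument in Section \ref{sec:volume} is modeled on the work of Bedford and Taylor \cite{BT} and Baran \cite{Baran}, who relate the Monge--Amp\`ere mass on a real set to the volume of a convex hull of gradients. A dimension-free bound for hypersurfaces in Gaussian space is due to Kane~\cite{Kane}.

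\section{Volumes in the torus}\label{sec:volume}

Let $h_1,\dots,h_d$ be real polynomials in $2n$ variables with $\deg h_i\le k_i$, where $d\le n$. We write $D=k_1\cdots k_d$ and $c=n-d$. Define $G=(g_1,\dots,g_d)$ by $g_i(u)=h_i(\cos u,\sin u)$, and let $G'(u)$ be its $d\times n$ Jacobian matrix. The regular zero set
\begin{equation}\label{eq:X}
X\,=\,\{u\in\T^n\,:\,G(u)=0,\ \operatorname{rank}G'(u)=d\}
\end{equation}
is empty or a manifold of dimension $c$. We measure it in the flat metric of $\T^n$.

\begin{theorem}\label{thm:volume}
We have $\,(2\pi)^{-c}\vol_c(X)\le2^d\,\kappa(n,d)\,D$.
\end{theorem}

Projecting $X$ to the coordinate tori and applying B\'ezout's theorem gives the same inequality with $\binom nd$ in place of $\kappa(n,d)$. For the complete graph, $n$ is of order $d^2$, and that estimate is much too weak. Before proving Theorem \ref{thm:volume}, we show that it is sharp.

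\begin{example}
The curve $\cos(ku_1)=\cos(ku_2)$ in $\T^2$ consists of $2k$ circles of length $2\pi\sqrt2$. For $n\ge2d$, the equations $\cos(k_iu_i)=\cos(k_iu_{d+i})$, $i=1,\dots,d$, therefore give $\vol_c(X)=(2\pi)^c(2\sqrt2)^dD$. Next, suppose that $c$ divides $n$. Split the coordinates into $c$ blocks of size $r=n/c$, and require the cosines in each block to be equal. Each block contributes $2^{r-1}$ circles of length $2\pi\sqrt r$. Hence $\vol_c(X)=(2\pi)^c\,2^d(n/c)^{c/2}$, with $D=1$.
\end{example}

For $c=0$, Theorem \ref{thm:volume} is B\'ezout's theorem. We assume $c\ge1$ in the rest of this section. The idea is to intersect the complexification of $X$ with $c$ random equations of very high frequency. Near a point $u\in X$, the density of the intersection points is proportional to the volume of a projection of the cross-polytope $\Diamond=\operatorname{conv}(\pm e_1,\dots,\pm e_n)$. We write $\Diamond|V$ for the orthogonal projection of $\Diamond$ onto a subspace $V\subseteq\R^n$, and we set
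\[
\Psi(v)\,=\,\log\sum_{j=1}^n\big(e^{v_j}+e^{-v_j}\big),\qquad v\in\R^n .
\]
The next lemma is a standard property of the moment map.

\begin{lemma}\label{lem:moment}
Let $J\in\R^{n\times c}$ have rank $c$ and column span $V$. Then
\[
\int_{\R^c}\det\big(J^t\,\Psi''(Jy)\,J\big)\,dy\ =\ \sqrt{\det(J^tJ)}\ \vol_c(\Diamond|V).
\]
\end{lemma}

\begin{proof}
Let $r_1,\dots,r_n$ be the rows of $J$, and let $R=J^t\Diamond=\operatorname{conv}(\pm r_1,\dots,\pm r_n)$. The integrand is the Hessian determinant of $\psi(y)=\Psi(Jy)$. The gradient and the Hessian of $\psi$ are the mean and the covariance of a probability distribution which gives positive mass to each of the points $\pm r_j$. These points affinely span $\R^c$. Hence the Hessian is positive definite, and $\nabla\psi$ is an injective map into $R$. For $p$ in the interior of $R$, the function $\psi(y)-p\cdot y\ge\max_j|r_j\cdot y|-p\cdot y$ tends to infinity with $|y|$. It has a minimum, so $p$ is in the image of $\nabla\psi$. The integral thus equals $\vol_c(R)$. Finally, $J^t$ vanishes on $V^\perp$ and scales volumes on $V$ by $\sqrt{\det(J^tJ)}$.
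\end{proof}

We use two classical facts. The first is B\'ezout's inequality: the number of isolated complex solutions of a square polynomial system is at most the product of the degrees. The second is the complex Crofton formula, see \cite[Section 8]{EK} and \cite{Mal}. Let $W\subseteq\C^c$ be open, let $H:W\to\C^M\setminus\{0\}$ be holomorphic, and let $\Lambda$ be a $c\times M$ matrix of independent standard complex Gaussians. The expected number of nondegenerate zeros of $\Lambda H$ in a Borel set $U\subseteq W$ is
\begin{equation}\label{eq:crofton}
\frac{c!}{\pi^c}\int_U\det\Big(\frac{\partial^2\log\|H(z)\|^2}{\partial z_p\,\partial\bar z_q}\Big)_{1\le p,q\le c}\,dz,
\end{equation}
where $dz$ is the Lebesgue measure on $\C^c$.

\begin{proposition}\label{prop:finsler}
We have $\displaystyle\int_Xc!\,\vol_c(\Diamond|T_uX)\,du\ \le\ (2\pi)^c\,2^nD$.
\end{proposition}

\begin{proof}
The map $u\mapsto(\cos u,\sin u)$ identifies $\C^n/2\pi\Z^n$ with the variety $\{x_j^2+w_j^2=1,\ j=1,\dots,n\}$ in $\C^{2n}$. Let $X_\C$ be the set of complex zeros of $G$ at which $G'$ has rank $d$. By the implicit function theorem, each point of $X$ has a neighborhood in $X_\C$ which is the image of a biholomorphic map $\gamma$. Its domain is a ball $W\subset\C^c$ with real center, and its restriction to $W\cap\R^c$ is a chart of $X$. Choose finitely many such maps $\gamma_l:W_l\to X_\C$ and compact sets $C_l\subset W_l\cap\R^c$ whose images $\gamma_l(C_l)$ are disjoint. By inner regularity, it suffices to bound the integral over $\bigcup_l\gamma_l(C_l)$.

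Fix $\rho>0$. For a positive integer $\ell$, consider the sets
\[
U_l\,=\,\Big\{\,s+\frac{i\,y}{2\ell}\ :\ s\in C_l,\ y\in\R^c,\ |y|\le\rho\,\Big\}.
\]
For large $\ell$ we have $U_l\subset W_l$, and the sets $\gamma_l(U_l)$ are disjoint. Define
\[
H(u)\,=\,(e^{i\ell u_1},\dots,e^{i\ell u_n},\,e^{-i\ell u_1},\dots,e^{-i\ell u_n}).
\]
In the coordinates $(x,w)$, the entries of $H$ are the polynomials $(x_j\pm iw_j)^\ell$. For any $\Lambda\in\C^{c\times2n}$, a nondegenerate zero of $\Lambda H\circ\gamma_l$ in $U_l$ gives an isolated solution of
\[
x_j^2+w_j^2=1\ \ (j=1,\dots,n),\qquad h_1=\dots=h_d=0,\qquad\Lambda H=0 .
\]
Distinct zeros give distinct solutions. By B\'ezout's inequality, their total number over all $l$ is at most $2^nD\,\ell^c$.

We now compute the expectation of this number. We have $\log\|H\circ\gamma_l\|^2=\Psi(2\ell\operatorname{Im}\gamma_l)$. Since $\operatorname{Im}\gamma_l$ is pluriharmonic, the matrix in \eqref{eq:crofton} equals
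\[
\ell^2\,(\gamma_l')^t\ \Psi''(2\ell\operatorname{Im}\gamma_l)\ \overline{\gamma_l'} .
\]
We substitute $z=s+iy/(2\ell)$, so that $dz=(2\ell)^{-c}\,dy\,ds$. After division by $\ell^c$, this gives
\[
\frac{c!}{(2\pi)^c}\sum_l\int_{C_l}\int_{|y|\le\rho}\det\Big(\gamma_l'(z)^t\ \Psi''\big(2\ell\operatorname{Im}\gamma_l(z)\big)\ \overline{\gamma_l'(z)}\Big)\,dy\,ds\ \le\ 2^nD .
\]
The map $\gamma_l$ is real at real points. Hence, as $\ell\to\infty$, we have $\gamma_l'(z)\to\gamma_l'(s)$ and $2\ell\operatorname{Im}\gamma_l(z)\to\gamma_l'(s)\,y$, uniformly for $s\in C_l$ and $|y|\le\rho$. We take this limit first, and then let $\rho\to\infty$. Monotone convergence and Lemma \ref{lem:moment} with $J=\gamma_l'(s)$ yield
\[
\frac{c!}{(2\pi)^c}\sum_l\int_{C_l}\vol_c\big(\Diamond|T_{\gamma_l(s)}X\big)\sqrt{\det\big(\gamma_l'(s)^t\gamma_l'(s)\big)}\,ds\ \le\ 2^nD .
\]
The square root is the volume element of $X$ in the chart $\gamma_l$, so this is the required bound.
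\end{proof}

It remains to bound the integrand from below. This follows directly from known inequalities.

\begin{lemma}\label{lem:projection}
Every $c$-dimensional subspace $V\subseteq\R^n$ satisfies $c!\,\vol_c(\Diamond|V)\ge2^c/\kappa(n,d)$.
\end{lemma}

\begin{proof}
The polar of $\Diamond|V$ in $V$ is $Q=V\cap[-1,1]^n$. Ball's theorem \cite{Ball} states that $\vol_c(Q)\le2^c\,2^{d/2}$. The symmetric Mahler inequality \cite{Mahler} states that $\vol_c(Q)\vol_c(Q^\circ)\ge4^c/c!$ for every origin-symmetric convex body $Q$ of dimension $c$. Together they give $c!\vol_c(\Diamond|V)\ge2^c\,2^{-d/2}$.

For the second entry of \eqref{eq:kappa} we use Barthe's inequality \cite{Barthe}. If $\xi_j\in V$ are unit vectors and $\lambda_j>0$ satisfy $\sum_j\lambda_j\xi_j\xi_j^t=\mathrm{id}_V$, then for nonnegative integrable functions $q_j$ on $\R$,
\[
\int_V\sup\Big\{\prod_jq_j(t_j)^{\lambda_j}\,:\,v=\sum_j\lambda_jt_j\xi_j\Big\}\,dv\ \ge\ \prod_j\Big(\int_\R q_j\Big)^{\lambda_j}.
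\]
Write the nonzero projections of $e_1,\dots,e_n$ onto $V$ as $\sqrt{\lambda_j}\,\xi_j$. They satisfy the hypothesis, and $\sum_j\lambda_j=c$. Take $q_j(t)=\exp(-|t|/\sqrt{\lambda_j})$. The supremum is then $e^{-\|v\|}$ for the norm with unit ball $\Diamond|V$, so the left side is $c!\vol_c(\Diamond|V)$. The right side is $2^c\prod_j\lambda_j^{\lambda_j/2}$. By convexity of $\lambda\log\lambda$, it is at least $2^c(c/n)^{c/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volume}]
Proposition \ref{prop:finsler} and Lemma \ref{lem:projection} give $2^c\vol_c(X)/\kappa(n,d)\le(2\pi)^c\,2^nD$.
\end{proof}

\section{Counting real solutions}\label{sec:count}

We return to the equations \eqref{eq:system}. Let $G(u)=F(\cos u)$, and let $X$ be as in \eqref{eq:X}. This manifold depends on neither $A$ nor $b$. A point $\theta\in\T^d$ is a nondegenerate solution if and only if $u=A^t\theta-b\frac\pi2$ lies in $X$ and $\det(G'(u)A^t)\ne0$. For a Borel set $Y\subseteq X$, let $N_Y(b)$ be the number of nondegenerate solutions with $u\in Y$. In particular, $N_X(b)=N_F(A,b)$. The following identity is an instance of Poincar\'e's formula from integral geometry.

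\begin{lemma}\label{lem:poincare}
For every Borel set $Y\subseteq X$ we have
\[
\E\,N_Y(b)\,=\,(2\pi)^{-c}\int_Y\mathcal J(u)\,du,\qquad\text{where}\quad\mathcal J(u)=\frac{|\det(G'(u)A^t)|}{\sqrt{\det(G'(u)G'(u)^t)}} .
\]
\end{lemma}

\begin{proof}
Consider the map $\T^d\times X\to\T^n$ given by $(\theta,u)\mapsto A^t\theta-u$. The number $N_Y(b)$ counts its regular points in $\T^d\times Y$ above $b\frac\pi2$. Its differential is $-\mathrm{id}$ on $T_uX$. Its absolute Jacobian determinant is therefore $|\det(\nu A^t)|$, where the rows of $\nu$ form an orthonormal basis of $(T_uX)^\perp$. We may take $\nu=(G'G'^t)^{-1/2}G'$, which gives $\mathcal J(u)$. By the area formula, the integral of $N_Y$ over $b\frac\pi2\in\T^n$ is $(2\pi)^d\int_Y\mathcal J$. Now divide by $(2\pi)^n$.
\end{proof}

At a single point, $\mathcal J$ can be as large as $\sqrt{\det(AA^t)}$. For the complete graph on $m$ vertices this is $m^{(m-2)/2}$. On average, however, $\mathcal J$ is at most $\Delta(A)$, because $X$ has many symmetries. For $\sigma\in\{\pm1\}^n$ we write $\sigma u=(\sigma_1u_1,\dots,\sigma_nu_n)$. Since the cosine is even, we have
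\begin{equation}\label{eq:signs}
G(\sigma u)=G(u)\qquad\text{and}\qquad G'(\sigma u)=G'(u)\diag(\sigma).
\end{equation}
Hence each $\sigma$ acts on $X$ as an isometry.

\begin{proposition}\label{prop:count}
Let $Y\subseteq X$ be a Borel set. Suppose that for each $u\in X$, at most $p\,2^n$ sign vectors $\sigma$ satisfy $\sigma u\in Y$. Then $\E\,N_Y(b)\le\sqrt p\ 2^d\kappa(n,d)\,D\,\Delta(A)$.
\end{proposition}

\begin{proof}
For a set $B\subseteq\{1,\dots,n\}$ of size $d$, a subscript $B$ denotes the submatrix with columns in $B$. By \eqref{eq:signs} and the Cauchy--Binet formula,
\[
\det\big(G'(\sigma u)A^t\big)\,=\,\sum_B\Big(\prod_{j\in B}\sigma_j\Big)\det G'(u)_B\,\det A_B .
\]
The functions $\sigma\mapsto\prod_{j\in B}\sigma_j$ are orthonormal for the uniform distribution on $\{\pm1\}^n$. The denominator of $\mathcal J(\sigma u)$ does not depend on $\sigma$. Therefore
\[
2^{-n}\sum_\sigma\mathcal J(\sigma u)^2\ =\ \frac{\sum_B(\det G'(u)_B)^2(\det A_B)^2}{\sum_B(\det G'(u)_B)^2}\ \le\ \Delta(A)^2 .
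\]
We average over the isometries $\sigma$ and apply the Cauchy--Schwarz inequality:
\[
\int_Y\mathcal J(u)\,du\ =\ \int_X2^{-n}\sum_\sigma\mathbf 1_Y(\sigma u)\,\mathcal J(\sigma u)\,du\ \le\ \sqrt p\ \Delta(A)\vol_c(X).
\]
The claim follows from Lemma \ref{lem:poincare} and Theorem \ref{thm:volume}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (i) and (ii)]
Part (i) is Proposition \ref{prop:count} with $Y=X$ and $p=1$. For (ii), choose $B=\{j_1,\dots,j_d\}$ with $|\det A_B|=\Delta(A)$. Let $f_i=T_{k_i}(x_{j_i})$, where $T_k$ is the Chebyshev polynomial with $T_k(\cos u)=\cos(ku)$. The function $\cos(k_iu)$ has $2k_i$ zeros on $\T$, all simple. The map $\theta\mapsto A_B^t\theta-b_B\frac\pi2$ is a covering of $\T^d$ with $\Delta(A)$ sheets. Hence there are exactly $2^dD\,\Delta(A)$ solutions, all nondegenerate.
\end{proof}

\begin{remark}
Degenerate solutions are exceptional. By Sard's theorem, for almost all $\omega\in\R^d$ and almost all $b$, every real solution of $F(\phi_{A,b}(\theta))=\omega$ is nondegenerate.
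\end{remark}

\section{Extremal matrices}\label{sec:extremal}

To approach equality in Theorem \ref{thm:main}(i), we need a manifold $X$ of maximal volume and a matrix $A$ whose typical minor is almost as large as its largest one. We take $n=2d$ and
\begin{equation}\label{eq:pairs}
F\,=\,(x_1-x_{d+1},\ \dots,\ x_d-x_{2d}).
\end{equation}
For a real $d\times2d$ matrix $A$, define
\[
S(A)\,=\sum_{\tau\in\{\pm1\}^d}\big|\det(a_1-\tau_1a_{d+1},\ \dots,\ a_d-\tau_da_{2d})\big| .
\]

\begin{lemma}\label{lem:pairs}
For $A\in\Z^{d\times2d}$ of rank $d$ and $F$ as in \eqref{eq:pairs}, we have $\E\,N_F(A,b)=S(A)$.
\end{lemma}

\begin{proof}
The manifold $X$ is the disjoint union of the sets $X_\tau=\{u_{d+i}=\tau_iu_i,\ \sin u_i\ne0\text{ for }i=1,\dots,d\}$. Each has volume $(2\pi\sqrt2)^d$. The vectors $(e_i-\tau_ie_{d+i})/\sqrt2$ form an orthonormal basis of its normal space. Thus $\mathcal J$ is constant on $X_\tau$, and equal to $2^{-d/2}$ times the summand of $S(A)$ indexed by $\tau$. Now apply Lemma \ref{lem:poincare}.
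\end{proof}

\begin{proposition}\label{prop:extremal}
For all integers $d,q\ge1$ there is a matrix $A\in\Z^{d\times2d}$, whose columns generate $\Z^d$, such that
\[
S(A)\ \ge\ \tfrac12\,(2\sqrt2)^d\ 2^{-d/q}\,(d+1)^{-(q+1)/2}\ \Delta(A).
\]
\end{proposition}

\begin{proof}
Let $\mu_r$ be the $r$-th absolute moment of the determinant of a $d\times d$ matrix with independent standard real Gaussian entries. By Gram--Schmidt, the square of this determinant is a product of independent $\chi^2$ variables with $1,\dots,d$ degrees of freedom. Hence
\[
\mu_{2q}\,=\,\prod_{j=1}^d\prod_{i=0}^{q-1}(j+2i)\,=\,(d!)^q\prod_{i=0}^{q-1}\binom{d+2i}{2i}\,\le\,(d!)^q\,(d+1)^{q(q-1)} .
\]
In particular, $\mu_2=d!$ and $\mu_4\le(d!)^2(d+1)^2$. H\"older's inequality $\mu_2^3\le\mu_1^2\mu_4$ gives $\mu_1\ge\sqrt{d!}/(d+1)$.

Let $\Gamma$ be a standard Gaussian $d\times2d$ matrix. Each matrix in the definition of $S(\Gamma)$ has independent Gaussian entries of variance two. Moreover, $\Gamma$ has at most $4^d$ maximal minors. Taking expectations over $\Gamma$, we find
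\[
\E\,S(\Gamma)=(2\sqrt2)^d\mu_1\ge\frac{(2\sqrt2)^d\sqrt{d!}}{d+1},\qquad
\E\,\Delta(\Gamma)\le(4^d\mu_{2q})^{1/2q}\le2^{d/q}\sqrt{d!}\,(d+1)^{(q-1)/2}.
\]
Therefore some real matrix of rank $d$ satisfies the claimed inequality without the factor $\frac12$. By continuity, a nearby rational matrix satisfies it with that factor. The ratio $S/\Delta$ is invariant under left multiplication by $\mathrm{GL}_d(\mathbb Q)$. We use this to map the lattice generated by the columns onto $\Z^d$.
\end{proof}

Part (iii) of Theorem \ref{thm:main} follows from Lemma \ref{lem:pairs} and Proposition \ref{prop:extremal} with $q=\lceil\sqrt{d/\log(d+1)}\,\rceil$.

\section{Kuramoto oscillators}\label{sec:kuramoto}

Consider a connected graph with vertices $1,\dots,m$ and $n$ edges, and let $d=m-1\geq 1$. Each edge $\{k,j\}$ has a coupling strength $K_{kj}=K_{jk}\in\R$ and a phase shift $\alpha_{kj}=-\alpha_{jk}\in\T$. The Kuramoto model with phase shifts is
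\begin{equation}\label{eq:kuramoto}
\dot\theta_k\,=\,\omega_k+\sum_{j\sim k}K_{kj}\sin(\theta_j-\theta_k+\alpha_{kj}),\qquad k=1,\dots,m.
\end{equation}
Its equilibrium equations are also the power flow equations of a lossless network with fixed voltage magnitudes and phase-shifting transformers. They have no solution unless $\sum_k\omega_k=0$, which we assume. We count equilibria up to rotation: we set $\theta_m=0$ and omit the last equation.

Orient the edges. Let $A\in\Z^{d\times n}$ be the incidence matrix without its last row, so that $a_l\cdot\theta=\theta_k-\theta_j$ if the $l$-th edge is $k\to j$. For this edge, put $K_l=K_{kj}$ and $b_l=1+2\alpha_{kj}/\pi$. The equilibria are the solutions of \eqref{eq:system} for
\[
F(x)\,=\,(\omega_1,\dots,\omega_d)^t-A\diag(K)\,x .
\]
The model without shifts, studied in \cite[Section 4]{MT}, is the case $b=(1,\dots,1)$. An equilibrium is \emph{linearly stable} if its symmetric $d\times d$ Jacobian matrix is negative definite. We write $N$ for the number of nondegenerate equilibria and $N^{\rm st}$ for the number of linearly stable ones.

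\begin{theorem}\label{thm:kuramoto}
Fix any connected graph, any coupling strengths and any natural frequencies. If the phase shifts on the edges are independent and uniformly distributed, then
\[
\E\,N\ \le\ 2^d\,\kappa(n,d)\ \le\ 2^{3d/2}\qquad\text{and}\qquad\E\,N^{\rm st}\ \le\ 2^{d/2}\,\kappa(n,d)\ \le\ 2^d .
\]
\end{theorem}

\begin{proof}
The matrix $A$ is totally unimodular of rank $d$, so $\Delta(A)=1$. The first bound is Theorem \ref{thm:main}(i) with $k_1=\dots=k_d=1$.

The Jacobian matrix at $u=A^t\theta-b\frac\pi2$ is $L(u)=A\diag(K_l\sin u_l)A^t$. Let $Y$ be the set of $u\in X$ for which $L(u)$ is negative definite, so that $N^{\rm st}=N_Y$. For $I\subseteq\{1,\dots,d\}$, let $\mathbf 1_I\in\R^d$ be its indicator vector. Let $\sigma^I\in\{\pm1\}^n$ be $-1$ precisely on the edges with exactly one endpoint in $I$. Since the graph is connected, the vectors $\sigma^I$ form a subgroup of order $2^d$. The number $\mathbf 1_I^tL(u)\mathbf 1_I$ is the sum of $K_l\sin u_l$ over those same edges. Hence
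\[
\mathbf 1_I^t\,L(\sigma^Iu)\,\mathbf 1_I\,=\,-\,\mathbf 1_I^t\,L(u)\,\mathbf 1_I .
\]
For $I\ne\emptyset$, the points $u$ and $\sigma^Iu$ cannot both lie in $Y$. So for each $u\in X$, each coset of the subgroup contains at most one $\sigma$ with $\sigma u\in Y$. Proposition \ref{prop:count} applies with $p=2^{-d}$.
\end{proof}

For the complete graph, the normalized volume of $P_A$ is the Baillieul--Byrnes number $\binom{2d}{d}$. For most phase shifts, only an exponentially small fraction of this number is realized.

\begin{corollary}
In the situation of Theorem \ref{thm:kuramoto}, for every $\varepsilon>0$ we have
\[
\operatorname{Prob}\Big[\,N\ge\varepsilon\binom{2d}{d}\Big]\ \le\ \frac{2\sqrt d}{\varepsilon}\ 2^{-d/2}.
\]
\end{corollary}

\begin{proof}
Apply Markov's inequality and use $\binom{2d}{d}\ge4^d/(2\sqrt d)$.
\end{proof}

\begin{remark}
Since the bounds hold for all $K$ and $\omega$, they also hold when $K$ and $\omega$ are random and independent of the phase shifts. This includes independent complex couplings $K_{kj}e^{i\alpha_{kj}}$ with arbitrary rotation-invariant laws, such as Gaussians with arbitrary variances.
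\end{remark}

\begin{example}
Let $d$ be even, and glue $d/2$ triangles at the vertex $m$. Take $K_l=1$ and $\omega=0$. The equations split into $d/2$ copies of Example \ref{ex:triangle}, so $N=6^{d/2}$ for almost all phase shifts. The largest value of $\E\,N$ over all networks with $d+1$ oscillators therefore lies between $(\sqrt6)^d$ and $(2\sqrt2)^d$. This graph has $3d/2$ edges. The function $(1+d/c)^{c/2}$ increases with $c$, so $\kappa(n,d)\le3^{d/4}$ whenever $n\le3d/2$. Among networks with at most $3d/2$ edges, the largest value of $\E\,N$ thus lies between $2.449^d$ and $2.633^d$.
\end{example}

\end{document}
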